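\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dd}{\mathrm d}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Greuel's conjecture on Tjurina numbers]{Ideals of minors and Greuel's conjecture on the Tjurina numbers of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Greuel's conjecture that the Tjurina number of an isolated complete intersection singularity is at most the colength of its Jacobian ideal. It fails for surfaces in every codimension $k\geq 4$, by at least $k-3$. In codimension two we prove it in all dimensions.
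\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq(\C^{n+k},0)$ be an isolated complete intersection singularity of dimension $n\geq1$, defined by $k$ equations. The columns of the Jacobian matrix generate a submodule $J_X$ of $\cO_X^k$, and its maximal minors generate an ideal $I(J_X)$ of $\cO_X$. The Tjurina number of a hypersurface therefore has two generalisations,
$$
\tau(X)=\lambda(\cO_X^k/J_X)\qquad\text{and}\qquad \tau'(X)=\lambda(\cO_X/I(J_X)),
$$
where $\lambda$ denotes length. The first is the dimension of the base of the semiuniversal deformation of $X$. The second is also the length of the torsion of $\Omega^n_X$ - see \cite{Gr75,Gr20}. Both are bounded above by the Milnor number, the second by work of Greuel \cite{Gr80} and the first by a theorem of Looijenga and Steenbrink \cite{LS85}. They agree for hypersurfaces, and Greuel \cite{Gr80} showed that they agree for curves and for quasihomogeneous singularities. On the strength of computer experiments he conjectured that
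$$
\tau(X)\leq\tau'(X)
$$
always holds - see Conjecture 2.28 in the arXiv version of \cite{Gr20}. We know of no general result on the conjecture beyond the three cases of equality. The corresponding inequality for arbitrary modules of finite length was studied by Baran \cite{Ba09}, who proved it over certain $p$-adic group rings.

In this paper we show that the conjecture is false. For every $k\geq4$ we construct a surface singularity in $\C^{k+2}$ with $\tau-\tau'\geq k-3$. We also show that the conjecture is true for $k=2$ and all $n$.

Our basic invariant comes from the work of Hayasaka and Kodiyalam \cite{HK23} on integrally closed modules over two-dimensional regular local rings. They study a submodule $M$ of finite colength in a free $R$-module $F$, with ideal of maximal minors $I(M)$, through the difference
$$
\delta(M)=\lambda(R/I(M))-\lambda(F/M).
$$
This vanishes for a parameter module, because dualising the Hilbert-Burch resolution identifies $F/M$ with the Matlis dual of $R/I(M)$. They enlarge such a module by well chosen columns and control the new minors by means of the adjugate matrix. The resulting modules of rank $r$ have $\delta=\binom r2$, the least value possible for an integrally closed module without free summands. Greuel's conjecture says that $\delta(J_X)\geq0$, and our construction resembles theirs, with the cone over a complete intersection curve in place of the regular local ring.

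In Section \ref{prelim} we see that the Jacobian module of the cone satisfies the same duality as a parameter module, and we find one column whose addition lowers $\delta$ from $0$ to $2-k$. The enlarged module is not itself a Jacobian module. In Section \ref{exist} we deform the cone in the direction of the new column and show that at most one unit of this drop is lost, which gives the counterexamples. In Section \ref{nonexist} we use the duality once more to rule out counterexamples in codimension two. The outcome is Theorem \ref{main}. We do not decide the conjecture for surfaces of codimension three, or when $n\geq3$ and $k\geq3$.

\section{Preliminary results}\label{prelim}

In this section and the next we fix integers $k\geq2$ and $d\geq5$, and put
$$
N=k+2,\qquad a=k(d-1)-2,\qquad w=a-2.
$$
Thus $a\geq6$. Let $S=\C[x_1,\dots,x_N]$, and let $f\in S^k$ be a column of forms $f_1,\dots,f_k$ of degree $d$ that meet transversally in a curve $C\subseteq\mathbb P^{N-1}$. Put $R=S/(f_1,\dots,f_k)$. Then $C$ is smooth and connected, $H^0(C,\cO_C(j))=R_j$ for all $j$, and $\omega_C\cong\cO_C(a)$. So the tangent bundle $\Theta$ of $C$ is $\cO_C(-a)$.

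Let $\phi$ be the $k\times N$ Jacobian matrix of $f$, let $M\subseteq F=R^k$ be generated by its columns, and let $I=I(M)$. The ideal $I$ is generated in degree $a+2$. We use the same letter for an object over $S$ and for its image over $R$.

We grade vectors by \emph{weight}. An element of $S^k$ or $F$ has weight $j$ if its entries are forms of degree $d+j$. An element $\xi$ of $S^N$ or $R^N$ is regarded as the vector field $\sum\xi_i\,\partial/\partial x_i$, and has weight $j$ if its entries are forms of degree $j+1$. Then $\phi\xi=\xi(f)$ has the same weight as $\xi$. The Euler field $E=\sum x_i\,\partial/\partial x_i$ has weight $0$.

Writing $\cT$ for the restriction to $C$ of the tangent bundle of $\mathbb P^{N-1}$, we have exact sequences
\begin{gather}
0\longrightarrow\cO_C\xrightarrow{\ E\ }\cO_C(1)^N\longrightarrow\cT\longrightarrow0,\label{euler}\\
0\longrightarrow\Theta\longrightarrow\cT\xrightarrow{\ \phi\ }\cO_C(d)^k\longrightarrow0.\label{normal}
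\end{gather}
The first gives a map $\pi_j$ from the vector fields of weight $j$ over $R$ to $H^0(\cT(j))$.

The next two results are essentially known. The cohomological description of the deformations of a cone goes back to Schlessinger \cite{Sc73}, the equality $\delta(M)=0$ is a case of Greuel's theorem \cite{Gr80}, and the duality should be compared with Wahl's work \cite{Wa87} on graded Gorenstein singularities. We include proofs because we need the explicit maps.

\begin{lemma}\label{fields}
\begin{enumerate}
\item The kernel of $\pi_j$ is $R_jE$, and $\pi_j$ is surjective for $j\neq a$.
\item $H^0(\cT(a))$ is the direct sum of $\im\pi_a$ and the line $H^0(\Theta(a))$.
\item For all $j$ we have $\phi(H^0(\cT(j)))=M_j$. For $j\leq a$, every vector field of weight $j$ over $R$ that is killed by $\phi$ lies in $R_jE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel is read off from \eqref{euler}. By Serre duality, $\coker\pi_j$ is dual to the cokernel of the map $R_{a-j-1}^N\to R_{a-j}$ given by the variables. This is one-dimensional for $j=a$ and zero otherwise, which proves (1).

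The preimage of $\Theta$ in $\cO_C(1)^N$ is the sheaf of $\C^*$-invariant vector fields on the punctured cone. As an extension of $\Theta$ by $\cO_C$ it is the Atiyah extension of $\cO_C(-1)$. It does not split, since a line bundle of non-zero degree has no holomorphic connection \cite{At57}. A non-zero section of $\Theta(a)\cong\cO_C$ that lay in $\im\pi_a$ would split it. This proves (2). Part (3) follows from (1), (2) and the vanishing of $H^0(\Theta(j))$ for $j<a$.
\end{proof}

Let $\partial:F_j\to H^1(\Theta(j))$ be the connecting map of \eqref{normal}. Since $\Theta(2a)\cong\omega_C$, composing $\partial$ with the trace gives a linear form $\rho:F_{2a}\to\C$. Serre duality identifies $H^1(\Theta(j))$ with the dual of $R_{2a-j}$, and $\partial v$ is then the functional $u\mapsto\rho(uv)$.

\begin{proposition}\label{duality}
For every $j$, the map $(u,v)\mapsto\rho(uv)$ induces a perfect pairing
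$$
(R/I)_{2a-j}\times(F/M)_j\longrightarrow\C.
$$
In particular $\delta(M)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{fields}(3), $\partial$ identifies $(F/M)_j$ with the kernel of $H^1(\Theta(j))\to H^1(\cT(j))$. This kernel is dual to the cokernel of
$$
H^0(\cT^*(a-j))\longrightarrow H^0(\omega_C(a-j))=R_{2a-j}.
$$
It remains to see that the images of these maps make up $I$.

Sections of the twists of $\cT^*$ are the forms $\alpha=\sum\alpha_i\,\dd x_i$ with $\sum\alpha_ix_i=0$ in $R$. If $\sum\alpha_ix_i=\sum b_lf_l$ in $S$, then the coefficients of $\alpha-d^{-1}\sum b_l\,\dd f_l$ form a relation between the variables. So these sections are generated by the $\dd f_l$ and the $x_i\,\dd x_j-x_j\,\dd x_i$. By the adjunction formula, the image $u\in R$ of $\alpha$ is determined by
$$
\alpha\wedge\dd f_1\wedge\dots\wedge\dd f_k=u\,\iota_E(\dd x_1\wedge\dots\wedge\dd x_N),
$$
where $\iota_E$ is contraction with $E$. Thus $\dd f_l$ maps to $0$. Since $\iota_E\,\dd f_l=0$ in $R$, the form $x_i\,\dd x_j-x_j\,\dd x_i=\iota_E(\dd x_i\wedge\dd x_j)$ maps, up to sign, to the minor of $\phi$ that omits columns $i$ and $j$.
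\end{proof}

We write $\ell$ for the common length of $F/M$ and $R/I$.

We now specialise the curve so that $N$ of its tangent lines have linearly dependent Pl\"ucker vectors. Let $e_1,\dots,e_N$ be the standard basis of $V=\C^N$, with indices read modulo $N$, and put $e_i'=e_{i-1}+e_{i+1}$. If $z_i=e_i\wedge e_{i+1}$, then $e_i\wedge e_i'=z_i-z_{i-1}$, and so
\begin{equation}\label{dependent}
\sum_{i=1}^N e_i\wedge e_i'=0.
\end{equation}

\begin{lemma}\label{curve}
The forms $f_1,\dots,f_k$ can be chosen so that, for every $i$, $f(e_i)=0$ and the kernel of $\phi(e_i):V\to\C^k$ is the plane $P_i$ spanned by $e_i$ and $e_i'$.
\end{lemma}

\begin{proof}
Consider the forms of degree $d$ that vanish at each $e_i$ and whose differential there vanishes on $P_i$. They include $x_i^2x_j^{d-2}$ for $i\neq j$, so their base points are just the $[e_i]$. They also include $x_i^{d-1}y$ for every linear form $y$ vanishing on $P_i$, so their differentials at $e_i$ fill the $k$-dimensional annihilator of $P_i$. Hence $k$ general such forms have independent differentials at each $e_i$. By Bertini's theorem they meet transversally everywhere else.
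\end{proof}

Fix such an $f$ from now on. Let $\Gamma\subseteq C$ be the set of points $[e_i]$, and let $\fb\subseteq R$ be its homogeneous ideal. Then $\dim R_j/\fb_j=N$ for $j\geq1$. Identify $\bigwedge^NV$ with $\C$. As $\phi(e_i)$ is surjective with kernel $P_i$, there is a constant $c_i\neq0$ such that
$$
c_i\det[\phi(e_i)v_1\ \cdots\ \phi(e_i)v_k]=e_i\wedge e_i'\wedge v_1\wedge\dots\wedge v_k
$$
for all $v_1,\dots,v_k\in V$. By \eqref{dependent}, the functional $u\mapsto\sum c_iu(e_i)$ on $R_{a+2}$ kills the maximal minors of $\phi$. So Proposition \ref{duality} provides a vector $g\in S^k$ of weight $w$ with
\begin{equation}\label{defg}
\rho(ug)=\sum_{i=1}^Nc_i\,u(e_i)\qquad\text{for all }u\in R_{a+2}.
\end{equation}
In classical language, $\partial g$ is a sum of Schiffer variations at the points of $\Gamma$. The enlarged module that we need is
$$
M'=M+Rg.
$$

\begin{proposition}\label{column}
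\begin{enumerate}
\item If $u\in R_j$ with $j\leq a+1$, then $ug\in M$ iff $u\in\fb$. Further, $\lambda(M'/M)=N(a+1)+2$.
\item $\lambda(I(M')/I)=N(a+1)+k$.
\end{enumerate}
Consequently $\delta(M')=2-k$.
\end{proposition}

\begin{proof}
(1) By Proposition \ref{duality} and \eqref{defg}, $ug\in M$ iff $\sum c_iu(e_i)u'(e_i)=0$ for all $u'\in R_{a+2-j}$. For $j\leq a+1$ we may take $u'=x_i^{a+2-j}$, and the first assertion follows. Hence the image of $R_jg$ in $F/M$ has dimension $1$ for $j=0$ and dimension $N$ for $1\leq j\leq a+1$. It has dimension $1$ for $j=a+2$ and is zero beyond that.

(2) Let $\Delta$ range over the $k\times(k-1)$ submatrices of $\phi$. The ideal $I(M')$ is generated by $I$ and the minors $\det[g\ \Delta]$, which have degree $2a+1$. For $t\geq0$ let $r_t$ be the dimension of $I(M')/I$ in degree $2a+1+t$. By Proposition \ref{duality}, $r_t$ is the rank of the pairing between the elements $u\det[g\ \Delta]$, with $u\in R_t$, and the vectors $v\in F$ with entries of degree $d-1-t$. In particular $r_t=0$ for $t\geq d$.

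Apply the identity $B\adj(B)v=\det(B)v$ to $B=[g\ \Delta]$. The first entry of $\adj(B)v$ is $\det[v\ \Delta]$, so
$$
\det[g\ \Delta]\,v\equiv\det[v\ \Delta]\,g\pmod M.
$$
With \eqref{defg}, this gives
\begin{equation}\label{pairing}
\rho\bigl(u\det[g\ \Delta]\,v\bigr)=\sum_{i=1}^Nc_i\,u(e_i)\det[v(e_i)\ \Delta(e_i)].
\end{equation}
Let $U_t\subseteq(\bigwedge^{k-1}\C^k)^N$ be spanned by the tuples $(u(e_i)\bigwedge^{k-1}\Delta(e_i))_i$, and let $U_t'\subseteq(\C^k)^N$ consist of the tuples $(v(e_i))_i$. The right side of \eqref{pairing} comes from a perfect pairing of the two ambient spaces, and $r_t$ is the rank of its restriction to $U_t\times U_t'$.

For $t\geq1$, $U_t$ is the whole ambient space, since we may take $u=x_i^t$ and $\phi(e_i)$ has rank $k$. Likewise $U_t'$ is the whole space for $t\leq d-2$, while $\dim U'_{d-1}=k$. Thus
$$
r_0=\dim U_0,\qquad r_1=\dots=r_{d-2}=kN,\qquad r_{d-1}=k.
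$$

Now $U_0$ is isomorphic to the image of $\bigwedge^{k-1}V\to\bigoplus_i\bigwedge^{k-1}(V/P_i)$. The kernel of this map consists of the $\beta$ with $\beta\wedge e_i\wedge e_i'=0$ for all $i$. So it is the orthogonal complement of
$$
Y=\sum_i(z_i-z_{i-1})\wedge V\subseteq{\textstyle\bigwedge^3}V,
$$
and $\dim U_0=\dim Y$. The space $Y$ contains $(z_i-z_j)\wedge e_j=z_i\wedge e_j$ for all $i,j$, and it is clearly spanned by these elements. Its dimension is therefore the number of three-element subsets of $\mathbb Z/N$ that contain two consecutive residues. This number is $N(N-2)-N=N(k-1)$. Finally,
$$
\sum_tr_t=N(k-1)+kN(d-2)+k=N(a+1)+k.\qedhere
$$
\end{proof}

\section{Existence results}\label{exist}

The counterexamples will be defined by $f+g+h$ for a suitable vector $h$ of weight $2w$. Their Jacobian modules contain an element with initial form $g$, so Proposition \ref{column} will bound $\tau'$ from above. The difficulty is to bound $\tau$ from below, for which we must lift relations from the cone.

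Let $G$ be the $S$-module of pairs $(\xi,A)$, where $\xi\in S^N$ is a vector field and $A$ is a $k\times k$ matrix over $S$. Grade it by giving weight $j$ to the matrices with entries in $S_j$. For $p\in S^k$ define an $S$-linear map
$$
\Phi_p:G\longrightarrow S^k,\qquad\Phi_p(\xi,A)=\xi(p)-Ap.
$$
It depends linearly on $p$, and it raises weights by $j$ if $p$ has weight $j$. The image of $\Phi_f$ is the preimage of $M$ in $S^k$. The pair $\bE=(E,\,d\cdot\mathrm{Id})$ has weight $0$, and Euler's formula reads
\begin{equation}\label{eulerformula}
\Phi_p(\bE)=jp\qquad\text{if $p$ has weight $j$.}
\end{equation}

Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $S^k$. The kernel of $\Phi_p$ contains the \emph{trivial relations}
$$
\Bigl(p_l\frac{\partial}{\partial x_i},\ \frac{\partial p}{\partial x_i}\,\varepsilon_l^T\Bigr)
\qquad\text{and}\qquad
\bigl(0,\ \varepsilon_i(p_l\varepsilon_j-p_j\varepsilon_l)^T\bigr).
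$$
Each of these is an expression $t(p)$ that is linear in $p$. Let $K=\ker\Phi_f$, and let $K^0\subseteq K$ be the graded submodule generated by the $t(f)$.

\begin{lemma}\label{relations}
\begin{enumerate}
\item If $(\xi,A)\in K$ and the image of $\xi$ over $R$ is $uE$, with $u\in S$, then $(\xi,A)\in u\bE+K^0$.
\item $K_j=S_j\bE+K^0_j$ for $j\leq a$.
\item $\Phi_g(K^0)\subseteq\im\Phi_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After subtracting $u\bE$ and a combination of trivial relations of the first kind, we may assume that $\xi=0$. Then $Af=0$. As $f_1,\dots,f_k$ is a regular sequence, each row of $A$ is a combination of Koszul relations.

(2) This follows from (1) and Lemma \ref{fields}(3).

(3) Polarising the identity $\Phi_p(t(p))=0$ gives $\Phi_g(t(f))=-\Phi_f(t(g))$.
\end{proof}

Since $d\geq5$ and $a+2>4$, we have $S_j=R_j=(R/I)_j$ for $j\leq4$. For a quadric $q\in\fb_2$ we have $qg\in\im\Phi_f$, which says that the relation $q\bE$ survives the deformation $f+g$ to first order. The next proposition removes the second order obstruction on a hyperplane of such quadrics.

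\begin{proposition}\label{second}
There are a subspace $\fq\subseteq\fb_2$ of codimension at most one, elements $\zeta_q\in G_a$ for $q\in\fq$, and a vector $h\in S^k$ of weight $2w$ such that, for all $q\in\fq$,
$$
\Phi_f(\zeta_q)=qg\qquad\text{and}\qquad 2qh-\Phi_g(\zeta_q)\in\im\Phi_f+Sg.
$$
\end{proposition}

\begin{proof}
The map $H^1(\Theta(w))\to H^1(\Theta(w)(\Gamma))$ is dual to the inclusion of $\fb_{a+2}$ in $R_{a+2}$. By \eqref{defg} it kills $\partial g$. Tensoring \eqref{normal} with $\cO_C(w)(\Gamma)$, we obtain a section
$$
\sigma\in H^0(\cT(w)(\Gamma))\qquad\text{with}\qquad\phi\sigma=g.
$$
For $q\in\fb_2$ the product $q\sigma$ has no poles, and so lies in $H^0(\cT(a))$. Let $\fq$ consist of the $q\in\fb_2$ with $q\sigma\in\im\pi_a$. It has codimension at most one, by Lemma \ref{fields}(2).

For $q\in\fq$ choose $\xi_q\in S^N$ of weight $a$ with $\pi_a(\xi_q)=q\sigma$. Then $\xi_q(f)=qg$ in $F$, so there is a matrix $A_q$ such that $\zeta_q=(\xi_q,A_q)\in G_a$ satisfies $\Phi_f(\zeta_q)=qg$. Making these choices on a basis, we may assume that $\zeta_q$ is linear in $q$. The vector $\Phi_g(\zeta_q)$ has weight $2a-2$, so we have a bilinear form
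$$
b:\fq\times\fb_2\longrightarrow\C,\qquad b(q,q')=\rho\bigl(q'\,\Phi_g(\zeta_q)\bigr).
$$

We claim that $b$ factors through the multiplication map $\fq\otimes\fb_2\to S_4$. Suppose that $\sum_\nu q_\nu q_\nu'=0$ with $q_\nu\in\fq$ and $q_\nu'\in\fb_2$, and put
$$
\zeta=(\xi,A)=\sum_\nu q_\nu'\,\zeta_{q_\nu}.
$$
Then $\Phi_f(\zeta)=\sum q_\nu'q_\nu g=0$ and $\pi_{a+2}(\xi)=\sum q_\nu'q_\nu\sigma=0$. By Lemma \ref{fields}(1), the image of $\xi$ over $R$ is $uE$ for some $u\in S_{a+2}$. Every $q_\nu'$ vanishes at $e_i$, hence so does $\xi$, and therefore $u(e_i)=0$ for all $i$. By Lemma \ref{relations} and \eqref{eulerformula}, $\Phi_g(\zeta)\in w\,ug+\im\Phi_f$. Hence
$$
\sum_\nu b(q_\nu,q_\nu')=\rho(\Phi_g(\zeta))=w\,\rho(ug)=w\sum_ic_iu(e_i)=0,
$$
which proves the claim.

There is thus a linear form $\psi$ on $S_4=(R/I)_4$ with $b(q,q')=\psi(qq')$. By Proposition \ref{duality} there is a vector $h$ of weight $2a-4=2w$ with $2\rho(uh)=\psi(u)$ for all $u\in S_4$. For $q\in\fq$, the vector $v=2qh-\Phi_g(\zeta_q)$ then satisfies $\rho(q'v)=0$ for all $q'\in\fb_2$. By Proposition \ref{column}(1), $\fb_2$ is the orthogonal complement of $(M'/M)_{2a-2}$ under the pairing of Proposition \ref{duality}. So the image of $v$ in $F$ lies in $M'$, as required.
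\end{proof}

\begin{theorem}\label{existence}
With $h$ as in Proposition \ref{second}, the equations $\tilde f=f+g+h$ define a two-dimensional isolated complete intersection singularity $X$ of embedding dimension $N$, and
$$
\tau'(X)\leq\ell-N(a+1)-k,\qquad\tau(X)\geq\ell-N(a+1)-3.
$$
\end{theorem}

\begin{proof}
The initial forms of the equations are a regular sequence of degree $d>1$, so $X$ is a complete intersection of dimension two and embedding dimension $N$. By \eqref{eulerformula},
\begin{equation}\label{ks}
\Phi_{\tilde f}(\bE)=w(g+2h).
\end{equation}
Thus $g+2h\in J_X$. Let $\tilde\phi$ be the Jacobian matrix of $\tilde f$, and let $\mathfrak a$ be the preimage of $I(J_X)$ in $\C\{x_1,\dots,x_N\}$. Then $\mathfrak a$ contains the equations and the maximal minors of $[\tilde\phi\ \ g+2h]$. Its ideal of initial forms therefore contains $f_1,\dots,f_k$ and the maximal minors of $[\phi\ \ g]$. By Proposition \ref{column}(2),
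$$
\tau'(X)\leq\lambda(R/I(M'))=\ell-N(a+1)-k.
$$
In particular the singularity is isolated.

We turn to $\tau(X)$. Put $m=2a-2$, so that $m=a+w=2w+2$. Since $\Phi_{\tilde f}=\Phi_f+\Phi_g+\Phi_h$ does not lower weights, discarding all terms of weight greater than $m$ gives a map of finite-dimensional spaces
$$
\overline\Phi:G_{\leq m}\longrightarrow(S^k)_{\leq m}.
$$
Its cokernel is a quotient of $\cO_X^k/J_X$. The restriction of $\Phi_f$ is a map between the same two spaces. That map has kernel $K_{\leq m}$, and by Proposition \ref{duality} its cokernel has dimension
$$
\sum_{j\leq2a-2}\dim(F/M)_j=\ell-\dim(R/I)_0-\dim(R/I)_1=\ell-1-N.
$$
For $j\leq m$, let $L_j\subseteq K_j$ consist of the weight $j$ components of those elements of $\ker\overline\Phi$ that have no component of lower weight. Then $\dim\ker\overline\Phi=\sum\dim L_j$. Comparing the two maps, we get
\begin{equation}\label{count}
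\tau(X)\geq\dim\coker\overline\Phi=\ell-1-N-\sum_{j\leq m}\dim K_j/L_j.
\end{equation}

If $j>a$, then $j+w>m$, and so $L_j=K_j$. Suppose that $j\leq a$. Each trivial relation $t(f)$ lifts to $t(\tilde f)\in\ker\Phi_{\tilde f}$, so $K^0_j\subseteq L_j$. By Lemma \ref{relations}(2), the map $u\mapsto u\bE$ from $S_j$ to $K_j/L_j$ is surjective. Hence $K_j/L_j$ vanishes for $j<0$, and has dimension at most $1$ for $j=0$ and at most $N$ for $j=1$.

Let $3\leq j\leq a$, and let $u\in S_j$ vanish on $\Gamma$. By Proposition \ref{column}(1), $ug=\Phi_f(\zeta)$ for some $\zeta\in G_{j+w}$. By \eqref{ks},
$$
\Phi_{\tilde f}(u\bE-w\zeta)=w\bigl(2uh-\Phi_g(\zeta)-\Phi_h(\zeta)\bigr).
$$
All terms on the right have weight at least $2w+j>m$. So $u\bE\in L_j$, and $\dim K_j/L_j\leq N$.

Lastly let $j=2$ and $q\in\fq$. By Proposition \ref{second} we may write
$$
2qh-\Phi_g(\zeta_q)=\Phi_f(\zeta')+u'g\qquad\text{with }\zeta'\in G_m,\ u'\in S_a.
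$$
Then
$$
\Phi_{\tilde f}\bigl(q\bE-w\zeta_q-u'\bE-w\zeta'\bigr)
=-w\bigl(\Phi_h(\zeta_q)+2u'h+\Phi_{g+h}(\zeta')\bigr).
$$
All terms on the right have weight at least $m+w$. The elements $\zeta_q$, $u'\bE$ and $\zeta'$ have weight at least $a>2$, so $q\bE\in L_2$. As $\fq$ has codimension at most $N+1$ in $S_2$, we get $\dim K_2/L_2\leq N+1$.

Altogether the sum in \eqref{count} is at most $Na+2$, and so $\tau(X)\geq\ell-N(a+1)-3$.
\end{proof}

\section{Non-existence results}\label{nonexist}

We now show that two equations never give a counterexample. The numbers $\tau'$ and $\tau$ are the first two terms of a sequence of lengths of symmetric powers. For two equations this sequence is convex, and duality brings it back to its initial value. The convexity is an elementary counterpart of Kronecker's classification of pencils.

\begin{lemma}\label{convex}
Let $A$ be an Artinian ring and let $T$ be an $A$-module generated by two elements. Then the lengths $s_j=\lambda(\Sym_A^jT)$ satisfy $s_{j+1}-s_j\geq s_j-s_{j-1}$ for all $j\geq1$.
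\end{lemma}

\begin{proof}
Write $\Sym_AT=A[y_1,y_2]/L$, where $L$ is generated by linear forms. The first Koszul homology of $y_1,y_2$ on $\Sym_AT$ is $L/(y_1,y_2)L$, which is concentrated in degree one. So for $j\geq1$ the sequence
$$
\Sym_A^{j-1}T\longrightarrow(\Sym_A^jT)^2\longrightarrow\Sym_A^{j+1}T\longrightarrow0
$$
is exact, and $2s_j\leq s_{j-1}+s_{j+1}$.
\end{proof}

\begin{proposition}\label{codimtwo}
Let $X\subseteq(\C^{n+2},0)$ be an isolated complete intersection singularity of dimension $n\geq1$. Then $\tau(X)\leq\tau'(X)$.
\end{proposition}

\begin{proof}
We may assume that $X$ is singular. Let $f_1,f_2\in\cO=\C\{x_1,\dots,x_{n+2}\}$ be its equations and $\phi$ their Jacobian matrix. Let $Q=\coker(\phi:\cO^{n+2}\to\cO^2)$, and let $D$ be the quotient of $\cO$ by the maximal minors of $\phi$. Put
$$
A=D/(f_1,f_2)D,\qquad T=Q/(f_1,f_2)Q,\qquad s_j=\lambda(\Sym_A^jT).
$$
Then $s_0=\tau'(X)$ and $s_1=\tau(X)$.

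As $A$ has finite length, the map $(f_1,f_2)$ is finite on its critical locus. By Sard's theorem the image of that locus is not all of $(\C^2,0)$, so $\dim D\leq1$. The ideal of minors thus has the largest possible height, $n+1$. Hence the Eagon-Northcott complex resolves $D$, the ring $D$ is Cohen-Macaulay of dimension one, and dualising the complex gives $\omega_D\cong\Sym^nQ$ - see Appendix A2.6 of \cite{Ei95}.

Replacing $f_1,f_2$ by general linear combinations, we may assume that $f_1$ is a non-zero-divisor on $D$. Then $\omega_D/f_1\omega_D$ is the Matlis dual of $B=D/f_1D$. Therefore $\Sym_A^nT\cong\omega_D/(f_1,f_2)\omega_D$ is the Matlis dual of $(0:_Bf_2)$, which has the same length as $B/f_2B=A$. So $s_n=s_0$. By Lemma \ref{convex},
$$
n(s_1-s_0)\leq\sum_{j=1}^n(s_j-s_{j-1})=s_n-s_0=0.\qedhere
$$
\end{proof}

Our answer to Greuel's conjecture is as follows.

\begin{theorem}\label{main}
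\begin{enumerate}
\item For every $k\geq4$ there is a two-dimensional isolated complete intersection singularity $X$ of embedding dimension $k+2$ with
$$
\tau(X)-\tau'(X)\geq k-3>0.
$$
\item Every isolated complete intersection singularity $X$ of positive dimension that is defined by at most two equations satisfies $\tau(X)\leq\tau'(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take any $d\geq5$ and subtract the two bounds of Theorem \ref{existence}. Part (2) is clear for one equation, and is Proposition \ref{codimtwo} for two.
\end{proof}

We end with the smallest counterexample that the construction provides.

\begin{example}
{\rm
Let $k=4$ and $d=5$, so that $N=6$, $a=14$ and $w=12$. Then $X\subseteq(\C^6,0)$ is defined by four polynomials, each a sum of forms of degrees $5$, $17$ and $29$. By \cite{Gr80}, $\ell$ is the Milnor number of the cone over $C$. By the formula of Greuel and Hamm \cite{GH78}, $\ell+1$ is $5^4$ times the coefficient of $t^2$ in $(1+t)^6/(1+5t)^4$. Thus $\ell=625\cdot145-1=90624$, and Theorem \ref{existence} gives
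$$
\tau'(X)\leq90530<90531\leq\tau(X).
$$
}
\end{example}

\end{document}
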